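\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Chern-Simons-Higgs system]{An elementary proof of local well-posedness for the non-abelian Chern-Simons-Higgs system in the Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35L70, 35Q40.}
\thanks{{\it Key words and phrases.} Chern-Simons-Higgs system, Lorenz gauge, null structure, coarea formula}

\begin{abstract}
We give a short proof of the theorem of Cho and Hong that the self-dual non-abelian Chern-Simons-Higgs system in the Lorenz gauge is locally well-posed for $(\phi,A)\in H^{s+\frac12}\times H^s$, $s>\frac14$. All quadratic terms are controlled by one integral, which is bounded by the length of a convex curve in a square. The cubic terms need one more integral, computed in polar coordinates. No Strichartz estimate or bilinear restriction theorem is quoted.
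\end{abstract}

\maketitle

\section{Introduction}

Chern-Simons gauge fields model planar phenomena such as the fractional quantum Hall effect. When coupled to a Higgs field with a suitable sextic potential, they give self-dual relativistic theories; see \cite{dunne}.

For the abelian Chern-Simons-Higgs system in the Lorenz gauge, local well-posedness with $(\phi,A)\in H^{s+\frac12}\times H^s$ is due to Selberg and Tesfahun \cite{st} for $s>\frac38$ and to Huh and Oh \cite{ho} for $s>\frac14$. Cho and Hong \cite{ch}, following work of Yuan at higher regularity, treated the non-abelian system for $s>\frac14$. They split the fields into half-waves, localize every frequency and modulation dyadically, and apply Selberg's bilinear restriction theorem \cite{selb} case by case. The purpose of this paper is to prove their well-posedness theorem without this machinery.

We first describe the system. Let $\mathfrak g=\mathfrak{su}(n)$, $n\ge2$. The gauge field $A_\mu$ takes values in $\mathfrak g$. The matter field $\phi$ takes values either in $\mathfrak g$ or in its complexification; the proof is the same. The metric on $\R^{1+2}$ has signature $(+,-,-)$, so that $\square=\partial_t^2-\Delta$, and $\epsilon^{012}=1$. Greek tensor indices run over $0,1,2$ and Latin ones over $1,2$. Put
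\begin{gather*}
\D_\mu=\partial_\mu+[A_\mu,\cdot\,],\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu],\\
J^\mu=[\phi^\dagger,\D^\mu\phi]-[(\D^\mu\phi)^\dagger,\phi].
\end{gather*}
The Higgs potential is $V=\Tr(W^\dagger W)$, where $W=[[\phi,\phi^\dagger],\phi]-v^2\phi$ and $v>0$. Its derivative $\V=\partial V/\partial\phi^\dagger$ is defined by $dV(\phi)h=\Tr(h^\dagger\V+\V^\dagger h)$. It is a polynomial in $\phi,\phi^\dagger$ of degree at most five, without constant term. The field equations are
\begin{equation}\label{el}
\D_\mu\D^\mu\phi=-\V(\phi,\phi^\dagger),\qquad F_{\mu\nu}=\epsilon_{\mu\nu\alpha}J^\alpha .
\end{equation}
The second one reads $\partial_\mu A_\nu-\partial_\nu A_\mu=G_{\mu\nu}$, where
$$
G_{\mu\nu}=\epsilon_{\mu\nu\alpha}J^\alpha-[A_\mu,A_\nu].
$$
In the Lorenz gauge $\partial^\mu A_\mu=0$ we therefore obtain the Cauchy problem
\begin{equation}\label{csh}
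\left\{\begin{aligned}
&\square\phi=-2[A^\mu,\partial_\mu\phi]-[A_\mu,[A^\mu,\phi]]-\V(\phi,\phi^\dagger),\\
&\square A_\mu=\partial^\nu G_{\nu\mu},\\
&(\phi,\partial_t\phi)(0)=(f,g),\quad A_\mu(0)=a_\mu,\\
&\partial_tA_0(0)=-\partial^ja_j,\quad \partial_tA_j(0)=\partial_ja_0+G_{0j}(0).
\end{aligned}\right.
\end{equation}
Note that $G_{0j}(0)$ depends only on $f$ and $a$. The equation for $F_{12}$ imposes the constraint
\begin{equation}\label{constraint}
\partial_1a_2-\partial_2a_1+[a_1,a_2]=[f^\dagger,g+[a_0,f]]-[(g+[a_0,f])^\dagger,f].
\end{equation}
These are equations (1.2) and (1.3) of \cite{ch}.\footnote{In \cite{ch}, $\partial_tA_j(0)$ is printed with $\partial^kf$ for $\partial^kf+[a^k,f]$, and the constraint with $gf$ for $g$. We use the formulas forced by \eqref{el}. All references to \cite{ch} are to the arXiv version.} We have left the equation for $A$ in divergence form, so that every product is defined at each fixed time.

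\begin{thm}[cf.\ Theorem 1.1 of \cite{ch}]\label{lwp}
Let $s>\frac14$ and $M>0$. There is $T>0$ such that, for all $(f,g,a)$ of norm less than $M$ in $H^{s+\frac12}\times H^{s-\frac12}\times H^s$, the problem \eqref{csh} has a solution with
$$
(\phi,\partial_t\phi,A)\in C([-T,T];H^{s+\frac12}\times H^{s-\frac12}\times H^s).
$$
It lies in the space $\Z_T$ of Section 2, is unique there, and depends Lipschitz continuously on the data. It satisfies $\partial^\mu A_\mu=0$, and it solves \eqref{el} if \eqref{constraint} holds.
\end{thm}

Uniqueness is asserted in the iteration space, as in \cite{ho,st}. This is also the kind of uniqueness that the contraction argument of \cite{ch} addresses, although the statement there does not name the space. Unconditional uniqueness is a different problem (see \cite{sos}) and is not claimed. The separate result of \cite{ch} on the failure of smoothness is not discussed here.

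The proof rests on the following use of the null form. Its symbol is written as the product of two square roots. One root is bounded pointwise by the modulations. The other is squared by the Cauchy-Schwarz inequality, and then becomes the Jacobian in the coarea formula for a family of conics. The resulting weight is essentially the power $\frac34$ of the full symbol of $\square$, and we take this weight as the definition of the solution space. In that space a single estimate covers the three quadratic interactions, for all frequencies and all $s>\frac14$. A modulation exponent near $\frac12$, as chosen in \cite{ch}, cannot be used when $s$ is near $\frac14$; see Section 8.2.

Several ideas come from earlier work. That a null form cancels a Jacobian goes back to Klainerman and Machedon \cite{km}, and the gradient identity in Lemma \ref{square} is also used in \cite{selb}. Our quadratic estimate is a variant of Zhou's \cite{zhou}. The closest argument is that of Bournaveas and Candy \cite{bc} for the monopole equation. Following D'Ancona, Foschi and Selberg, they take a modulation exponent above $\frac34$ and spend half of the null form on the modulations. They then invoke the estimates of Foschi and Klainerman \cite{fk}, which are not needed here. The identity \eqref{null} condenses the null structure used in \cite{ch,st}. Lemma \ref{gauge} follows \cite{st}, and Lemma \ref{linear} is modelled on \cite{selb-lin}. Apart from calculus, we quote only the energy inequality and the Sobolev product law.

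\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^{1+2})$ and $\jp{\cdot}=1+|\cdot|$. The space-time Fourier transform is $\widetilde u(X)$, $X=(\tau,\xi)$. The letters $N$ and $L$ denote the functions
$$
N=\jp{X},\qquad L=\jp{|\tau|-|\xi|},
$$
and $N_j,L_j$ are their values at $X_j=(\tau_j,\xi_j)$. Implicit constants do not depend on $T\in(0,1]$.

\medskip
\noindent\textbf{Organization.} Section 2 contains the function spaces and the linear estimate, and Section 3 the algebraic facts. In Section 4 we reduce the well-posedness of \eqref{csh} to multilinear estimates, which are proved in Sections 5, 6 and 7. In the Appendix we pass from \eqref{csh} back to \eqref{el} and comment on the modulation exponent.

\section{Preliminaries}

\subsection{Function spaces}
Fix $s>\frac14$ and $\delta$ with $0<2\delta<\min(\frac14,s-\frac14)$. Set
$$
b=\tfrac34+\delta,\qquad p=\tfrac12+2\delta,\qquad q=\tfrac14-2\delta .
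$$
Solutions and nonlinearities are measured in the norms
$$
\|u\|_{\X^r}=\|\jp\xi^{r-b}(NL)^b\,\widetilde u\|,\qquad
\|F\|_{\Y^r}=\|\jp\xi^{r-b}(NL)^{b-1}L^\delta\widetilde F\|.
$$
We also use the wave-Sobolev norms $\|u\|_{H^{r,c}}=\|\jp\xi^rL^c\,\widetilde u\|$. All of these are invariant under translations and complex conjugation. The weights satisfy
\begin{equation}\label{weights}
\max(\jp\xi,L)\le N\lesssim\jp\xi L,\qquad NL\sim N+\big|\tau^2-|\xi|^2\big|.
\end{equation}
Since $p=2b-1$ and $q=1-b-\delta$, the first relation gives
\begin{equation}\label{emb}
\|u\|_{H^{r,p}}+\|\partial_\mu u\|_{H^{r-1,p}}\lesssim\|u\|_{\X^r},\qquad
\|F\|_{\Y^r}\le\|F\|_{H^{r-1,-q}}\lesssim\|F\|_{L^2_tH^{r-1}}.
\end{equation}
As $p>\frac12$, the Cauchy-Schwarz inequality in $\tau$ shows that
\begin{equation}\label{cont}
\X^r\hookrightarrow C_b(\R;H^r)\cap C_b^1(\R;H^{r-1}).
\end{equation}
Let $S_T=(-T,T)\times\R^2$, and let $\X^r(S_T)$, $\Y^r(S_T)$ be the spaces of restrictions to $S_T$, with the quotient norms. The pair $(\phi,A)$ will lie in
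$$
\Z_T=\X^{s+\frac12}(S_T)\times\X^s(S_T).
$$

\subsection{Linear estimate}
\begin{lem}\label{linear}
Let $0<T\le1$ and $F\in\Y^r(S_T)$. The equation $\square u=F$ with data in $H^r\times H^{r-1}$ has a unique solution in $\X^r(S_T)$, and
$$
\|u\|_{\X^r(S_T)}\lesssim\|u(0)\|_{H^r}+\|\partial_tu(0)\|_{H^{r-1}}+T^{\delta/4}\|F\|_{\Y^r(S_T)}.
$$
\end{lem}
\begin{proof}
Uniqueness holds because a free wave with zero data vanishes. Extend $F$ to $\R^{1+2}$ and put $\Lambda=2T^{-1/4}$. Write $F=F_1+F_2$, with Fourier supports in $\{L\le\Lambda\}$ and $\{L>\Lambda\}$ respectively.

On the second set $|\tau^2-|\xi|^2|\sim NL$. Hence $\widetilde w=\widetilde F_2/(|\xi|^2-\tau^2)$ defines a solution of $\square w=F_2$ with $\|w\|_{\X^r}\lesssim\Lambda^{-\delta}\|F\|_{\Y^r}$.

On the first set $NL\lesssim\Lambda^2\jp\xi$, so $\|F_1\|_{L^2_tH^{r-1}}\lesssim\Lambda^{1/2}\|F\|_{\Y^r}$. By the Cauchy-Schwarz inequality in $\tau$,
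$$
\|1_{S_T}F_1\|_{L^2_tH^{r-1}}\lesssim T^{1/2}\|F_1\|_{L^\infty_tH^{r-1}}\lesssim T^{1/2}\Lambda\|F\|_{\Y^r}\lesssim T^{1/4}\|F\|_{\Y^r}.
$$
Let $z$ solve $\square z=1_{S_T}F_1$, with the prescribed data minus those of $w$. Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Then $u=w+\chi(t)z$ solves the problem on $S_T$. By \eqref{weights} we have $\jp\xi^{r-b}(NL)^b\le\jp\xi^{r-1}NL$, and so
$$
\|\chi z\|_{\X^r}\lesssim\|\square(\chi z)\|_{L^2_tH^{r-1}}+\|\chi z\|_{L^2_tH^r}+\|\partial_t(\chi z)\|_{L^2_tH^{r-1}}.
$$
The energy inequality on $[-2,2]$ bounds the right side by a multiple of
$$
\|z(0)\|_{H^r}+\|\partial_tz(0)\|_{H^{r-1}}+\|1_{S_T}F_1\|_{L^2_tH^{r-1}},
$$
and the data of $w$ are controlled by \eqref{cont}.
\end{proof}

\subsection{Two standard inequalities}
If $c>1$ and $0\le c'\le c$, then
\begin{equation}\label{conv}
\int_\R\jp\tau^{-c}\jp{h-\tau}^{-c'}d\tau\lesssim\jp h^{-c'},
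\end{equation}
because the integrand is $\lesssim\jp h^{-c'}(\jp\tau^{-c}+\jp{h-\tau}^{-c})$.

The Sobolev product law on $\R^2$ (see, e.g., \cite{dfs}) says that multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $H^{-s_0}$ if $s_0+s_1+s_2>1$ and $s_i+s_j\ge0$ for $i\ne j$. In particular,
\begin{equation}\label{sob}
H^{s+\frac12}\cdot H^r\subset H^{r-\frac14}\quad(|r|\le s+\tfrac12),\qquad
H^s\cdot H^r\subset H^{r-\frac34}\quad(-s\le r\le s+\tfrac34).
\end{equation}
Therefore $\D_\mu\phi\in H^{s-\frac12}$, $G_{\mu\nu}\in H^{s-\frac34}$, and the right side of the equation for $\phi$ lies in $H^{s-\frac54}$. All three depend continuously on $(\phi,\partial_t\phi,A)\in H^{s+\frac12}\times H^{s-\frac12}\times H^s$. Thus \eqref{el} and \eqref{csh} make sense in distributions.

\section{Bilinear interaction and null structure}

\subsection{Bilinear interaction}
Let $X_0+X_1+X_2=0$ with all $\xi_j\neq0$, and put
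$$
m=|X_1\times X_2|+N_0+N_1+N_2,
$$
where $\times$ is the cross product of $\R^3$. This quantity is symmetric in $X_0,X_1,X_2$. It dominates the symbols of $u_1\partial_\mu u_2$ and of the null forms
$$
Q_{\mu\nu}(u_1,u_2)=\partial_\mu u_1\partial_\nu u_2-\partial_\nu u_1\partial_\mu u_2.
$$
For $j=1,2$ let $e_j=\pm1$ be the sign of $\tau_j$, and define
$$
\omega_j=e_j\xi_j/|\xi_j|,\qquad h_j=\tau_j-e_j|\xi_j|,\qquad\Phi=e_1|\xi_1|+e_2|\xi_2|.
$$
Then $L_j=\jp{h_j}$ and $h_1+h_2=-(\tau_0+\Phi)$.

\begin{lem}\label{symbol}
With $L_{\max}=\max(L_0,L_1,L_2)$, we have
\begin{align}
m&\lesssim|\xi_1||\xi_2||\omega_1-\omega_2|+L_1N_2+L_2N_1,\label{m1}\\
m^2&\lesssim N_0N_1N_2L_{\max}.\label{m2}
\end{align}
\end{lem}
\begin{proof}
For \eqref{m1}, insert $X_j=e_j|\xi_j|(1,\omega_j)+(h_j,0)$ in the cross product. For \eqref{m2} we may assume by symmetry that $N_0\ge N_1,N_2$. Since $L_j\le N_j$, the squares of the last two terms in \eqref{m1} are at most $N_0N_1N_2L_{\max}$. For the first term, note that $||\Phi|-|\xi_0||\le3L_{\max}$, whence
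\[
|\xi_1||\xi_2||\omega_1-\omega_2|^2=\big|\Phi^2-|\xi_0|^2\big|\lesssim N_0L_{\max}.\qedhere
\]
\end{proof}

\subsection{Null structure}
Write $Q_{\mu\nu}[u_1,u_2]=[\partial_\mu u_1,\partial_\nu u_2]-[\partial_\nu u_1,\partial_\mu u_2]$. Its entries are sums of scalar null forms. With $B=(1-\Delta)^{-1}A$, define
$$
\mathcal B(A,u)=[B^\mu,\partial_\mu u]-\sum_{j=1}^2Q_{j\mu}[\partial_jB^\mu,u].
$$
The sum equals $[\Delta B^\mu,\partial_\mu u]-\sum_j[\partial_j\partial_\mu B^\mu,\partial_ju]$. Hence
\begin{equation}\label{null}
\mathcal B(A,u)=[A^\mu,\partial_\mu u]\qquad\text{if }\partial^\mu A_\mu=0.
\end{equation}
The next lemma will keep every iterate in the Lorenz gauge.

\begin{lem}\label{gauge}
Let $G_{\mu\nu}\in C([-T,T];H^{s-1})$ be any antisymmetric tensor, and let $A\in\X^s(S_T)$ solve $\square A_\mu=\partial^\nu G_{\nu\mu}$. If $\partial^\mu A_\mu=0$ and $\partial_tA_j=\partial_jA_0+G_{0j}$ at $t=0$, then $\partial^\mu A_\mu=0$ on $S_T$.
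\end{lem}
\begin{proof}
By antisymmetry $\ell=\partial^\mu A_\mu$ is a free wave. The equation for $A_0$ gives $\partial_t\ell=\sum_j\partial_j(\partial_jA_0+G_{0j}-\partial_tA_j)$. Hence $\ell(0)=\partial_t\ell(0)=0$.
\end{proof}

\section{Proof of local well-posedness}

\subsection{Reduction step}
By \eqref{null}, when $\partial^\mu A_\mu=0$ the right sides of the two equations in \eqref{csh} equal
\begin{equation}\label{MN}
\begin{aligned}
\mathcal M&=-2\mathcal B(A,\phi)-[A_\mu,[A^\mu,\phi]]-\V(\phi,\phi^\dagger),\\
\mathcal N_\mu&=-\mathcal B(A,A_\mu)-\epsilon_{\mu\nu\alpha}Q^{\nu\alpha}[\phi^\dagger,\phi]
-\epsilon_{\mu\nu\alpha}\partial^\nu\big([\phi^\dagger,[A^\alpha,\phi]]-[[A^\alpha,\phi]^\dagger,\phi]\big).
\end{aligned}
\end{equation}
We shall prove the following estimates for scalar functions:
\begin{align}
\|Q_{\mu\nu}(u_1,u_2)\|_{\Y^{r_0}}+\|u_1\partial_\mu u_2\|_{\Y^{r_0}}&\lesssim\|u_1\|_{\X^{r_1}}\|u_2\|_{\X^{r_2}},\label{bi}\\
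\|u_1u_2u_3\|_{\Y^{s+\frac12}}&\lesssim\|u_1\|_{\X^s}\|u_2\|_{\X^s}\|u_3\|_{\X^{s+\frac12}},\label{tri1}\\
\|\partial_\mu(u_1u_2u_3)\|_{\Y^s}&\lesssim\|u_1\|_{\X^s}\|u_2\|_{\X^{s+\frac12}}\|u_3\|_{\X^{s+\frac12}},\label{tri2}\\
\|u_1\cdots u_k\|_{\Y^{s+\frac12}}&\lesssim\|u_1\|_{\X^{s+\frac12}}\cdots\|u_k\|_{\X^{s+\frac12}},\quad1\le k\le5.\label{pot}
\end{align}
In \eqref{bi}, the triple $(r_0,r_1,r_2)$ is one of
\begin{equation}\label{triples}
(s+\tfrac12,\,s+1,\,s+\tfrac12),\qquad(s,\,s+1,\,s),\qquad(s,\,s+\tfrac12,\,s+\tfrac12).
\end{equation}
Since $B,\partial_jB\in\X^{s+1}$ for $A\in\X^s$, these triples handle $\mathcal B(A,\phi)$, $\mathcal B(A,A_\mu)$ and $Q^{\nu\alpha}[\phi^\dagger,\phi]$ respectively.

It suffices to prove the estimates for functions of bounded spatial frequency, for which all expressions have their classical meaning, and to extend by density. Truncation in $\xi$ commutes with restriction to $S_T$ and preserves the Lorenz condition. So the extended maps are well defined on $\Z_T$, and by \eqref{sob} they still agree with the right sides in \eqref{csh} when $\partial^\mu A_\mu=0$. Applying the estimates to matrix entries, we find that
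$$
(\mathcal M,\mathcal N):\Z_T\to\Y^{s+\frac12}(S_T)\times\Y^s(S_T)
$$
is a finite sum of real multilinear maps of degrees one to five, bounded uniformly in $T$.

\subsection{Picard's iterates}
For $U=(\phi,A)\in\Z_T$, let $\Gamma U$ solve $\square\,\Gamma U=(\mathcal M,\mathcal N)(U)$ with the Cauchy data in \eqref{csh}. By \eqref{sob} these data have norm $\lesssim M+M^3$ and are Lipschitz functions of $(f,g,a)$. On the ball of radius $M_1\ge1$, Lemma \ref{linear} gives
\begin{equation}\label{contr}
\begin{aligned}
\|\Gamma U\|_{\Z_T}&\le C(M+M^3)+CT^{\delta/4}M_1^5,\\
\|\Gamma U-\Gamma U'\|_{\Z_T}&\le CT^{\delta/4}M_1^4\|U-U'\|_{\Z_T}.
\end{aligned}
\end{equation}
Take $M_1=1+2C(M+M^3)$ and then $T$ small. Then $\Gamma$ is a contraction of the closed ball, and its fixed point is a Lipschitz function of $(f,g,a)$.

Let $\Sigma$ be the closed subset of the ball defined by $\phi(0)=f$, $A(0)=a$ and $\partial^\mu A_\mu=0$. By Lemma \ref{gauge} with $G=0$, it contains the free wave whose data are those of \eqref{csh} with $G_{0j}(0)$ omitted. For $U\in\Sigma$ we have $\mathcal N_\mu(U)=\partial^\nu G_{\nu\mu}(U)$, so the same lemma gives $\Gamma U\in\Sigma$. Hence the fixed point lies in $\Sigma$ and solves \eqref{csh}. Its continuity in time follows from \eqref{cont}.

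Conversely, every solution of \eqref{csh} in $\Z_T$ is in the Lorenz gauge by Lemma \ref{gauge}, and so solves $\square U=(\mathcal M,\mathcal N)(U)$. If two such solutions have the same Cauchy data at time $t_0$, the difference estimate in \eqref{contr}, on a short interval centered at $t_0$, shows that they agree near $t_0$. The set of such $t_0$ is thus open and closed in $(-T,T)$, which proves uniqueness.

It remains to prove \eqref{bi}--\eqref{pot}. The additional assertion about \eqref{el} is proved in Section 8.1.

\section{Bilinear estimates}

We keep the notation of Section 3.1 and define $K\ge0$ by
$$
K^2=\frac{m}{N_1N_2(L_1L_2)^{1+2\delta}}.
$$

\begin{lem}\label{square}
For every $X_0$ and every square $\Omega\subset\R^2$ of side $R$, with $X_2=-X_0-X_1$,
$$
\int_{\R\times\Omega}K^2\,dX_1\lesssim R.
$$
\end{lem}
\begin{proof}
By \eqref{m1},
$$
K^2\lesssim\frac{|\omega_1-\omega_2|}{(L_1L_2)^{1+2\delta}}+\frac1{|\xi_1|L_2^{1+2\delta}}+\frac1{|\xi_2|L_1^{1+2\delta}}.
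$$
The last two terms contribute $O(R)$, since the integral of $|\xi|^{-1}$ over any square of side $R$ is $O(R)$.

In the first term fix the signs $e_1,e_2$, and regard $\Phi=e_1|\xi_1|+e_2|\xi_0+\xi_1|$ as a function of $\xi_1$. Then
$$
\nabla\Phi=\omega_1-\omega_2 .
$$
By \eqref{conv} and the coarea formula, this term contributes at most a constant times
$$
\int_\Omega\frac{|\nabla\Phi|}{\jp{\tau_0+\Phi}^{1+2\delta}}\,d\xi_1
=\int_\R\frac{\operatorname{length}(\Omega\cap\{\Phi=y\})}{\jp{\tau_0+y}^{1+2\delta}}\,dy .
$$
For all but finitely many $y$, the level set is empty, an ellipse, or one branch of a hyperbola. Its part in $\Omega$ lies on the boundary of a convex subset of $\Omega$, and so has length at most $4R$.
\end{proof}

\subsection{Proof of \eqref{bi}}
By duality it suffices to show, for $f_j\ge0$ with $\|f_j\|=1$, that
\begin{equation}\label{dual}
\iint\mathcal W\,f_0(X_0)f_1(X_1)f_2(X_2)\,dX_0\,dX_1\lesssim1,
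\end{equation}
where
$$
\mathcal W=\frac{\jp{\xi_0}^{r_0-b}}{\jp{\xi_1}^{r_1-b}\jp{\xi_2}^{r_2-b}}\cdot\frac{m\,(N_0L_0)^{b-1}L_0^\delta}{(N_1L_1N_2L_2)^b}.
$$

We first bound $\mathcal W$ pointwise. Write $m=m^{1/2}m^{1/2}$. Using the definition of $K$ for one factor and \eqref{m2} for the other, we get
\begin{equation}\label{point}
\frac{m\,(N_0L_0)^{b-1}L_0^\delta}{(N_1L_1N_2L_2)^b}
\lesssim K\Big(\frac{N_0}{N_1N_2}\Big)^\delta\frac{L_{\max}^{1/4}L_0^{2\delta}}{(L_0L_1L_2)^{1/4}}
\lesssim K\jp{\xi_1}^{\delta}.
\end{equation}
To check the last step, let $\kappa=\min(\jp{\xi_1},\jp{\xi_2})$. The triangle inequality gives $N_0\lesssim N_1N_2/\kappa$ and $L_0\le L_1+L_2+2\kappa\lesssim\kappa L_1L_2$. As $2\delta<\frac14$, the fraction containing $L_{\max}$ is at most $1$ if $L_{\max}$ is $L_1$ or $L_2$, and is $\lesssim\kappa^{2\delta}$ if $L_{\max}=L_0$. This proves \eqref{point}.

Thus $\mathcal W\lesssim K\prod_j\jp{\xi_j}^{-\sigma_j}$, where
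$$
\sigma_0=b-r_0,\qquad\sigma_1=r_1-b-\delta,\qquad\sigma_2=r_2-b.
$$
Each triple in \eqref{triples} satisfies
\begin{gather*}
\sigma_0+\sigma_1\ge\tfrac12-\delta,\qquad\sigma_0+\sigma_2\ge0,\qquad\sigma_1+\sigma_2\ge2s-\tfrac12-3\delta>0,\\
\sigma:=\sigma_0+\sigma_1+\sigma_2=s+\tfrac14-2\delta>\tfrac12 .
\end{gather*}
The two largest of the $\jp{\xi_j}$ are comparable. Therefore $\mathcal W\lesssim K\lambda^{-\sigma}$, where $\lambda=\min_j\jp{\xi_j}$. Since $\sum R^{\frac12-\sigma}$ converges over dyadic $R\ge1$, \eqref{dual} follows from
\begin{equation}\label{R}
\iint_{\lambda\le R}Kf_0f_1f_2\lesssim R^{1/2}.
\end{equation}

Let $\Omega$ be a square of side $O(R)$ and let $\Omega'\subset\R^2$ be measurable. By the Cauchy-Schwarz inequality and Lemma \ref{square},
$$
\iint_{\xi_1\in\Omega,\ \xi_2\in\Omega'}(Kf_0)(f_1f_2)\lesssim R^{1/2}\|1_{\R\times\Omega}f_1\|\,\|1_{\R\times\Omega'}f_2\|.
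$$
With $\Omega'=\R^2$ this bounds the part of \eqref{R} where $|\xi_1|\le R$. The part where $|\xi_2|\le R$ is symmetric. Where $|\xi_0|\le R$, tile the plane by squares $\Omega$ of side $R$. If $\xi_1\in\Omega$, then $\xi_2$ lies in the square $\Omega'$ of side $3R$ concentric with $-\Omega$. These squares have bounded overlap, so we can sum over $\Omega$ by the Cauchy-Schwarz inequality. This proves \eqref{R}, and hence \eqref{bi}.

\section{Trilinear estimates}

In this section $\gamma=s+\frac12$.

\begin{lem}\label{product}
If $(c_1,c_2)$ is $(p,q)$ or $(q,p)$, then $\|u_1u_2\|\lesssim\|u_1\|_{H^{\gamma,c_1}}\|u_2\|_{H^{0,c_2}}$.
\end{lem}
\begin{proof}
Split each factor according to the sign of $\tau$. Conjugating a factor changes neither side of the estimate, so we may assume that both Fourier transforms are supported in $\tau\ge0$. By the Cauchy-Schwarz inequality and \eqref{conv}, it suffices to bound
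$$
I=\int_{\R^2}\jp\xi^{-2\gamma}|\tau_0-\Psi(\xi)|^{-2q}\,d\xi,\qquad\Psi(\xi)=|\xi|+|\xi_0-\xi|,
$$
uniformly in $\tau_0$ and $\xi_0\ne0$.

Use polar coordinates $(\rho,\theta)$, with $\theta\in[-\pi,\pi]$ measured from $\xi_0$. On each ray $\Psi$ is convex, and its slope at $\rho=0$ is $1-\cos\theta$. Hence $\partial_\rho\Psi\gtrsim\theta^2$, and $|\tau_0-\Psi|\gtrsim\theta^2|\rho-\rho_\theta|$ for some $\rho_\theta\ge0$. It follows that
$$
I\lesssim\int_{-\pi}^\pi|\theta|^{-4q}\,d\theta\ \sup_{\rho'\ge0}\int_0^\infty\jp\rho^{-2s}|\rho-\rho'|^{-2q}\,d\rho .
$$
This is finite because $4q<1$ and $2s+2q>1$.
\end{proof}

\subsection{Proof of \eqref{tri1} and \eqref{tri2}}
We claim that
\begin{equation}\label{quad}
\|u_1u_2u_3\|_{H^{-s_0,-q}}\lesssim\prod_{j=1}^3\|u_j\|_{H^{s_j,p}}
\qquad\text{if }\ \sum_{j=0}^3s_j=2\gamma\ \text{ and all }s_j\le\gamma .
\end{equation}
By \eqref{emb} and the Leibniz rule, the two estimates follow by taking $(s_0,s_1,s_2,s_3)$ equal to
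$$
(\tfrac12-s,\,s,\,s,\,\gamma),\qquad(1-s,\,s-1,\,\gamma,\,\gamma),\qquad(1-s,\,s,\,s-\tfrac12,\,\gamma).
$$
These choices are admissible because $s>\frac14$.

By duality, \eqref{quad} reduces to bounding the integral of $\prod_{j=0}^3|\widetilde u_j(X_j)|$ over $X_0+\dots+X_3=0$, where $u_0\in H^{s_0,q}$. Consider a region $|\xi_i|\le|\xi_j|\le|\xi_k|\le|\xi_l|$, where $\{i,j,k,l\}=\{0,1,2,3\}$. There $\jp{\xi_k}\sim\jp{\xi_l}$. Also $s_k+s_l$ is the sum of the nonnegative numbers $\gamma-s_i$ and $\gamma-s_j$. Hence
$$
1\lesssim\jp{\xi_i}^{s_i-\gamma}\jp{\xi_j}^{s_j-\gamma}\jp{\xi_k}^{s_k}\jp{\xi_l}^{s_l}.
$$
Multiply each $|\widetilde u|$ by its factor on the right, and call the results $\widetilde w_i,\widetilde w_j,\widetilde w_k,\widetilde w_l$. By Plancherel's theorem the region contributes $\lesssim\|w_iw_k\|\,\|w_jw_l\|$. In each pair at most one function has modulation exponent $q$, and the others have exponent $p>q$. So Lemma \ref{product} applies to both pairs and gives \eqref{quad}.

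\section{Estimates of $\V(\phi,\phi^\dagger)$}

By \eqref{sob}, each multiplication by an element of $H^{s+\frac12}$ costs at most a quarter of a derivative. A product of at most five such elements therefore lies in $H^{s-\frac12}$. Thus, for $k\le5$,
$$
\|u_1\cdots u_k\|_{L^2_tH^{s-\frac12}}\lesssim\|u_1\|_{L^2_tH^{s+\frac12}}\prod_{j=2}^k\|u_j\|_{L^\infty_tH^{s+\frac12}}.
$$
Now \eqref{pot} follows from \eqref{emb} and \eqref{cont}. The local well-posedness of \eqref{csh} is proved.

\section{Appendix}

\subsection{Propagation of the constraint}
Put $E^\alpha=\frac12\epsilon^{\alpha\mu\nu}F_{\mu\nu}-J^\alpha$. The solution of Section 4 satisfies \eqref{el} if and only if $E=0$. The data in \eqref{csh} give $E_1(0)=E_2(0)=0$, and \eqref{constraint} says that $E_0(0)=0$. So the last assertion of Theorem \ref{lwp} follows if, for $T$ small in terms of $M$,
\begin{equation}\label{E}
\sup_{|t|\le T}\|E(t)\|_{H^{s-1}}\lesssim\|E_0(0)\|_{H^{s-1}}.
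\end{equation}
Both sides are continuous in the data, and Section 4 did not use \eqref{constraint}. We may therefore assume that the data lie in $H^k$ for every $k$.

The solution is then smooth. Indeed, $\Gamma U$ is polynomial in $U$ and the data, so the solution map is $C^\infty$ by the implicit function theorem. Since this map commutes with spatial translations, all spatial derivatives of the solution lie in $\Z_T$. The equations then give the time derivatives.

By \eqref{csh} and the Lorenz condition, $\epsilon_{\mu\nu\alpha}E^\alpha=\partial_\mu A_\nu-\partial_\nu A_\mu-G_{\mu\nu}$ is divergence free. This means that $\partial_\mu E_\nu=\partial_\nu E_\mu$. Hence $E_\mu=\partial_\mu\psi$, where $\psi=\int_0^tE_0\,dt'$.

Next, the Bianchi identity and the equation for $\phi$ give
$$
\D_\alpha E^\alpha=-\D_\alpha J^\alpha=[\phi^\dagger,\V]-[\V^\dagger,\phi].
$$
This traceless matrix vanishes. Indeed, $V$ is invariant under conjugation by $SU(n)$, so for every $Y\in\mathfrak g$,
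$$
0=dV(\phi)[Y,\phi]=\Tr\big(Y([\phi^\dagger,\V]-[\V^\dagger,\phi])\big).
$$
By \eqref{null} we conclude that $\square\psi=-\mathcal B(A,\psi)$, with data $(0,E_0(0))$. Since $\square\psi\in L^2_tH^{s-1}$ on $S_T$, Lemma \ref{linear} shows that $\psi\in\X^s(S_T)$. Together with \eqref{bi} it gives
$$
\|\psi\|_{\X^s(S_T)}\lesssim\|E_0(0)\|_{H^{s-1}}+T^{\delta/4}M_1\|\psi\|_{\X^s(S_T)}.
$$
For small $T$ the last term is absorbed, and \eqref{E} follows. This completes the proof of Theorem \ref{lwp}.

\subsection{The modulation exponent}
The following two observations are not used above. Let $\frac12<c<1$, and let $X_+^{r,c}$ be the space with weight $\jp\xi^r\jp{\tau+|\xi|}^c$. Estimate (5.1) of \cite{ch} includes
$$
\|Q_{12}(|\nabla|^{-1}u_1,u_2)\|_{X_+^{s-\frac12,c-1}(S_T)}\lesssim\|u_1\|_{X_+^{s,c}}\|u_2\|_{X_+^{s+\frac12,c}},
$$
with $s$ near $\frac14$ and $c$ near $\frac12$. However, this estimate requires $s+c\ge1$.

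To see this, take $u_j=\chi(t)w_j(x^1-t,x^2)$, with $\chi\in C_c^\infty(-T,T)$ nonnegative and nonzero. For large $\lambda$ let the Fourier transforms of $w_1,w_2,w_0$ be the indicator functions of
$$
[\lambda,2\lambda]^2,\qquad(\lambda^2,0)+[0,\lambda]^2,\qquad(\lambda^2,0)+[\lambda,3\lambda]^2 .
$$
The symbol is positive and $\sim\lambda^2$, so $|\int Q_{12}(|\nabla|^{-1}u_1,u_2)\overline{u_0}|\sim\lambda^6$ for fixed $\chi$. On the other hand, $|\xi|-\xi^1$ is $O(\lambda)$ on the first square and $O(1)$ on the other two. Hence
$$
\|u_1\|_{X_+^{s,c}}\|u_2\|_{X_+^{s+\frac12,c}}\|u_0\|_{X_+^{\frac12-s,1-c}}=O(\lambda^{s+c+5}),
$$
and the claim follows by duality.

When $s+c>1$, our uniqueness statement also covers the usual class, in which $\jp\xi^{r-1}NL^c\,\widetilde u\in L^2$ with $r=s+\frac12$ for $\phi$ and $r=s$ for $A$. We may assume $c\le\frac34$. Decrease $\delta$, which only enlarges $\X^r$, until $2b-1\le c$ and $s':=s+c-b>\frac14+2\delta$. By \eqref{weights},
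$$
\jp\xi^{r+c-2b}(NL)^b\le\jp\xi^{r-1}NL^c .
$$
So this class is contained in the space $\Z_T$ of regularity $s'$, where Section 4.2 gives uniqueness.

\end{document}
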